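# Measured confounders can identify the bias from unmeasured ones: a one-parameter sensitivity analysis for multiple treatments and a binary outcome

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sensitivity analysis requires the analyst to say how strong unmeasured confounding is. The usual guide is the measured covariates, on the premise that they are representative of all confounders. We study what this premise implies when each confounder is measured independently with probability $\rho$. We show that, for every $\rho>0$, it identifies all average treatment effects in the limit where no single confounder dominates. The result allows arbitrary dependence among the confounders and any treatment mechanism with overlap. The outcome may follow a logistic regression or an additive index model with an unknown link. The single number $\rho$ can then replace the confounding functions for all pairs of treatments. The proof adjusts sequentially for a slowly changing random set of covariates and continues the resulting estimate analytically. We give a general sufficient condition on the outcome, a partial converse, and a lower bound showing that the worst-case error vanishes at best logarithmically. For linear outcomes with summable correlations we find the exact minimax order.

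## 1. Introduction

### 1.1 Overview and objectives

Healthcare databases record only some of the variables that influence treatment and outcome. Hu et al. (2022) met this problem when comparing three surgical approaches to lung cancer. Building on Robins (1999), they expressed the resulting bias through *confounding functions*, one for each ordered pair of treatments, and placed priors on those functions. Several of their conclusions changed with the priors. They closed by suggesting that information in the measured confounders might help to uncover the true confounding functions.

The same hope underlies the common practice of benchmarking unmeasured confounders against measured ones. Its standard formalization treats the measured covariates as a random sample of all confounders (Altonji, Elder and Taber, 2005). Existing corrections based on this idea use linear indices and restrict the dependence between measured and unmeasured variables. Without those restrictions, the available methods give bounds in terms of further sensitivity parameters.

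We prove that the restrictions on dependence are unnecessary and that linearity can be greatly relaxed. Suppose that each confounder is measured with probability $\rho$, and that the outcome probability is an unknown Lipschitz function of a sum of small contributions from the confounders. Then there is a function of the observed distribution whose error for the causal effect tends to zero with the size of the largest contribution (Theorem 2.4). The convergence is uniform over the number of confounders, their joint distribution and the treatment mechanism. Ordinary adjustment can retain a bias of constant order in this setting.

The rest of Section 1 discusses the sampling assumption and earlier work. Section 2 gives a bias formula, the adjusted estimator and the identification theorems. Section 3 establishes limits that apply to every method, and Section 4 is a discussion. Proofs are in the Appendix.

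### 1.2 The assumption that confounders are sampled at random

Ignorability says that all confounders are measured. We replace it with two statements. First, the major confounders are measured by design, and their effects are unrestricted. Second, the remaining confounders, which may be numerous and jointly important, are measured as if at random. The analyst supplies only the sampling fraction $\rho$, and $\rho=1$ corresponds to ignorability.

This assumption does not say that measured and unmeasured confounders contribute proportional amounts of bias. Measured variables act as proxies for unmeasured ones and interact with them. Section 3.1 shows that proportional scaling fails in simple cases.

### 1.3 Overview of existing approaches

Most methods take a restriction on confounding as an input and return an adjusted estimate or a bound (Robins, 1999; Dorn and Guo, 2023; Jun and Zincenko, 2026). Benchmarking methods express that input relative to measured covariates (Imbens, 2003; Hsu and Small, 2013; Cinelli and Hazlett, 2020; Chernozhukov et al., 2021; McClean, Branson and Kennedy, 2024). The ratio of unmeasured to measured confounding remains an assumption.

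The closest work models the selection of covariates. Altonji, Elder and Taber (2005) use random selection among many small covariates to motivate an equal-selection restriction for linear indices. Oster (2019) derives a correction for linear regression when the omitted index is orthogonal to the controls. Diegert, Masten and Poirier (2022) drop orthogonality and obtain bounds. The same authors (2025) study sensitivity parameters under random sampling of covariates, and show that Oster's parameter need not converge to its equal-selection value. Loh and Vansteelandt (2021) propose extrapolating the sequence of estimates obtained as covariates are added. We know of no earlier identification theorem in this setting that allows arbitrary dependence or an unknown link.

Several of our tools are borrowed. Extrapolating from a random sample to what it missed goes back to Good and Toulmin (1956), and Polyanskiy, Suresh and Wu (2017) treat a related problem through bounded analytic functions. We also use $L_2$ boosting (Bühlmann and Yu, 2003) and the noise operator (Benjamini, Kalai and Schramm, 1999). Our treatment of influential covariates follows the ideas of Friedgut's (1998) junta theorem and Tao's (2008) metastability argument. The main new step is the choice of a curve that is analytic under any covariate distribution.

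## 2. Sensitivity analysis for unmeasured confounding

### 2.1 Notation, definitions and assumptions

Let $A\in\{1,\dots,J\}$ be the treatment and let $Y(a)\in[0,1]$ be the potential outcomes. The pre-treatment variables are $W$, which is always measured, and $X=(X_1,\dots,X_K)$. Each may take values in any standard Borel space. Write $X_T=(X_j)_{j\in T}$, and let $\mathbb P_a$ be the law of $(W,X)$ given $A=a$. A *$q$-sample* of a set keeps each element independently with probability $q$. We assume:

- **(A1) Consistency.** $Y=Y(A)$.
- **(A2) Overlap.** For all $a,b$, the ratio $d\mathbb P_b/d\mathbb P_a$ exists and has norm at most $M$ in $L^2(\mathbb P_a)$.
- **(A3) Ignorability given all confounders.** $Y(a)$ is independent of $A$ given $(W,X)$.
- **(A4) Random measurement.** The set $S$ of measured indices is a $\rho$-sample of $\{1,\dots,K\}$, with $0<\rho<1$.

Assumption (A2) holds with $M=1/\pi_0$ if all generalized propensity scores are at least $\pi_0$.

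The population is fixed, and $S$ is drawn once for the whole study. An *estimator* is a function of $S$ and of the *observed law*, that of $(W,X_S,A,Y)$. Thus we study the error that remains with unlimited data, averaged over $S$. Remark 3 addresses sampling error.

Fix $a\ne b$, and let norms and inner products be those of $L^2(\mathbb P_a)$. Put $\gamma=d\mathbb P_b/d\mathbb P_a$ and $\mu=E[Y\mid A=a,W,X]$. Let $P_T$ be conditional expectation given $(W,X_T)$ under $\mathbb P_a$, and let $Q_T=I-P_T$. Our target is
$$\theta=\theta(a,b)=E[Y(a)\mid A=b]=\langle\gamma,\mu\rangle .$$
These quantities determine $E[Y(a)]=\sum_bP(A=b)\theta(a,b)$, where $\theta(a,a)$ is observed. They therefore give all risk differences, risk ratios and effects on the treated.

The confounding function is $E[Y(a)\mid A=a,W,X_S]-E[Y(a)\mid A=b,W,X_S]$. Its average over group $b$ is
$$\bar c(a,b)=\langle\gamma,P_S\mu\rangle-\theta(a,b).$$
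The first term is observed, so estimating $\theta(a,b)$ is the same as estimating $\bar c(a,b)$. Averaging the bias formula of Hu et al. (2022) shows that ordinary adjustment for the contrast of $a$ with $a'$ has bias $\sum_bP(A=b)\{\bar c(a,b)-\bar c(a',b)\}$.

Our condition on the outcome is the following.

**Definition.** The function $\mu$ is *$(R,\epsilon,N)$-recoverable at rate $q$* if, for every set $B$ of at most $N$ indices, there are functions $\nu_T$ of $(W,X_T)$ such that
$$E_T\|\nu_T\|^2\le R^2,\qquad \|\mu-E_T\nu_T\|\le\epsilon ,$$
where $T$ is a $q$-sample of the complement of $B$.

In words, someone who knew $\mu$ could estimate a patient's risk almost without bias from a random sample of that patient's covariates, even if any $N$ of them were withheld. The variance of that estimate need not be small, and the analyst need not know the $\nu_T$.

### 2.2 A bias formula for sequential adjustment

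Given sets $T_1,\dots,T_m$, regress the outcome in group $a$ on $(W,X_{T_1})$, regress the residual on $(W,X_{T_2})$, and so on. Average the total fit over group $b$:
$$f_i=E[Y-f_1-\dots-f_{i-1}\mid A=a,W,X_{T_i}],\qquad \Xi=E[f_1+\dots+f_m\mid A=b].$$
The number $\Xi$ is observed whenever every $T_i\subseteq S$. With $e_i=Q_{T_i}\cdots Q_{T_1}\mu$, it satisfies
$$\Xi=\theta-\langle\gamma,e_m\rangle. \tag{1}$$

We choose the sets at random. Fix $s\in[1/2,1)$ and a *persistence* $r\in[0,1]$.

1. Let $U_1$ be an $s^2\rho$-sample of $\{1,\dots,K\}$.
2. To pass from $U_i$ to $U_{i+1}$, each index independently keeps its status with probability $r$. Otherwise it redraws its status, with inclusion probability $s^2\rho$.
3. Independently for each $i$, draw $p_i$ uniformly on $[0,1]$ and let $T_i$ be a $p_i$-sample of $U_i$.

Write $h(r)=E\,\Xi$ and $F=E\,P_{T_1}$. Let $u(r)$ be the probability that a given index belongs to some $U_i$.

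**Theorem 2.1.** *Under (A1)–(A3), $h$ is a polynomial with the following properties.*

1. *$|h(z)-\theta|\le M$ for every complex $z$ with $|z|\le1$.*
2. *$h(0)=\theta-\langle\gamma,(I-F)^m\mu\rangle$. If $\mu$ is $(R,\epsilon,0)$-recoverable at rate $s^3\rho$, then*
$$|h(0)-\theta|\le M\Big\{\epsilon+\frac{R}{\sqrt{(1-s)m}}\Big\}.$$
3. *If $1-(1-s)/m\le r\le1$, then $u(r)\le s\rho$.*

**Remark 1.** At $r=0$ the adjustment sets are independent. The bias is then small, but the sets together use almost all confounders. Near $r=1$ they use fewer than are measured. Part 1 connects these two regimes, with a bound that depends neither on $K$ nor on the dependence among covariates.

### 2.3 Confounding function adjusted estimates

For an integer $k\ge1$ and $1\le i\le k$, define nodes and weights
$$r_i=1-\frac{1-s}{2m}\Big(1+\frac ik\Big),\qquad \omega_i=(1-r_i^2)\prod_{l\ne i}\frac{r_l(1-r_ir_l)}{r_l-r_i}.$$

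**Algorithm 1.**

1. For each node $r=r_i$, activate each measured covariate independently with probability $u(r)/\rho$.
2. Give each active covariate a path of memberships in $U_1,\dots,U_m$, drawn as in Section 2.2 but conditioned to be nonempty. Other covariates belong to no $U_i$.
3. Draw $T_1,\dots,T_m$ and compute $\Xi$. Let $\hat h_S(r)$ be its expectation over these draws.
4. Return $H(S)=\sum_i\omega_i\hat h_S(r_i)$.

Let $\Xi^{(-j)}$ be the value of $\Xi$ when $j$ is deleted from every $T_i$. The *influence* of covariate $j$ is the observed quantity
$$g_j(S)=\frac1{2Mk}\sum_{i=1}^kE_{r_i}\big[\,|\Xi-\Xi^{(-j)}|\ \big|\ S\big]\in[0,1].$$

**Theorem 2.2.** *Assume (A1)–(A4), and let $\mu$ be $(R,\epsilon,0)$-recoverable at rate $s^3\rho$. Put $\iota=\max_jE_Sg_j(S)$. For some $\kappa>0$ depending only on $\rho$ and $s$,*
$$\big\{E_S(H(S)-\theta)^2\big\}^{1/2}\le M\Big\{\epsilon+\frac R{\sqrt{(1-s)m}}+2e^{-(1-s)k/(2m)}+2mk\,22^k\iota^{\kappa/2}\Big\}.$$

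**Remark 2.** Suppose that $\iota\le\iota_0$. Taking $k$ to be a small multiple of $\log(1/\iota_0)$, and $m$ a small multiple of $k/\log k$, gives error
$$M\epsilon+O\Big(\sqrt{\log\log(1/\iota_0)/\log(1/\iota_0)}\Big).$$
The influences always sum to at most $m^2$ (Lemma A.1). Hence $\iota\le m^2/n_0$ if symmetries of the population carry each covariate to at least $n_0$ positions.

**Remark 3.** The regressions may be fitted by any consistent learner. If step $i$ returns a function within $\epsilon_i$ of the regression of the current residual, then $\Xi$ changes by at most $M\sum_i\epsilon_i$. This follows from (1), because each $Q_T$ is a contraction.

A covariate can have a large influence even when it has no effect on the outcome, for instance as a strong proxy for many others. We therefore set such covariates aside. For thresholds $\delta_1\ge\dots\ge\delta_L>0$, define
$$B_l=\{j\in S:g_j(S)>\delta_l\},\qquad \tilde\theta=\frac1L\sum_{l=1}^LH(S\setminus B_l).$$
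This estimator needs no assumption on the influences.

**Theorem 2.3.** *Let $0<q<\rho$ and $R,\epsilon>0$. There are an integer $N$ and tuning constants $s,m,k,L,\delta_1,\dots,\delta_L$, depending only on $(\rho,q,R,\epsilon)$, such that*
$$E_S|\tilde\theta-\theta|\le3M\epsilon$$
*in every population that satisfies (A1)–(A4) and in which $\mu$ is $(R,\epsilon,N)$-recoverable at rate $q$.*

### 2.4 Identification in outcome models

Consider the additive index model
$$\mu(w,x)=G\Big(w,\sum_{j=1}^K\phi_j(w,x_j)\Big),\qquad \sum_j|\phi_j|^2\le V\ \text{ a.s.},\qquad \max_j\|\phi_j\|\le\tau. \tag{2}$$
Here the $\phi_j$ take values in $\mathbb R^d$. The link $G$ takes values in $[0,1]$ and is 1-Lipschitz in its second argument. Neither $G$ nor the $\phi_j$ are known. Logistic and probit regressions with bounded covariates and coefficient vectors of bounded Euclidean norm are examples.

**Theorem 2.4.** *For every $\rho\in(0,1)$, $d$, $V$ and $\epsilon>0$, there are $\tau_0>0$ and tuning constants such that*
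$$E_S|\tilde\theta-\theta|\le3M\epsilon$$
*whenever (A1)–(A4) and (2) hold with $\tau\le\tau_0$. The constants do not depend on $K$, on the law of $(W,X)$, or on the treatment mechanism.*

**Remark 4.** No index structure is needed if $W$ is absent and the $X_j$ are independent under $\mathbb P_a$. Let $\mu=\sum_U\mu_U$ be the functional ANOVA decomposition. Suppose that $\sum_U|U|\,\|\mu_U\|^2\le V$ and that $\sum_{U\ni j}\|\mu_U\|^2\le\tau^2$ for all $j$. The choice $\nu_T=\sum_{U\subseteq T,\,|U|\le p}q^{-|U|}\mu_U$ gives recoverability with $R^2=q^{-p}$ and $\epsilon^2=V/p+N\tau^2$. The conclusion of Theorem 2.4 follows from Theorem 2.3.

**Remark 5.** By Markov's inequality, $\tilde\theta\pm3M\epsilon/\alpha$ covers $\theta$ with probability at least $1-\alpha$. When $\rho$ is unknown, the union of these intervals over a range containing it has the same guarantee. This is a sensitivity analysis with one parameter in place of $J(J-1)$ confounding functions.

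## 3. Limits of the approach

### 3.1 An illustrative calculation

Let $W$ be absent and let $Z_1,Z_2,\dots$ be independent random signs under $\mathbb P_a$. In each design of Table 1, $E_SP_S$ multiplies $\mu-E\mu$ by a constant. That constant is the expected fraction of the crude bias removed by ordinary adjustment.

**Table 1.** *Expected fraction of bias removed by adjusting for the measured covariates.*

| Covariates | Outcome regression | Fraction removed |
|---|---|---|
| Each $Z_j$ listed once | Linear in the $Z_j$ | $\rho$ |
| Each $Z_j$ listed twice | Linear in the $Z_j$ | $2\rho-\rho^2$ |
| Each $Z_j$ listed once | Linear in the products $Z_{2j-1}Z_{2j}$ | $\rho^2$ |

Dividing the observed change in the estimate by $\rho$ is correct only in the first design. It overcorrects in the second and undercorrects in the third. Algorithm 1 does not need to know the design.

### 3.2 The role of recoverability

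Theorem 2.3 uses recoverability at any rate below $\rho$. The next result is a partial converse at rate $\rho$.

**Theorem 3.1.** *Let $R\ge1$, and suppose that $\mu$ is not $(R,\epsilon,N)$-recoverable at rate $\rho$. Then there are a set $B$ with $|B|\le N$ and two populations, both having the given $\mathbb P_a$ and $\mu$ and satisfying (A1)–(A3) with $M=2$, such that:*

1. *their values of $\theta$ differ by at least $\epsilon/2$;*
2. *given $S\cap B=\emptyset$, the expected total variation distance between their observed laws is at most $1/(4R)$.*

So when recoverability fails for a large $R$, some treatment mechanism conceals a bias of order $\epsilon$ with probability at least $(1-\rho)^N$.

### 3.3 Rates of identification

**Theorem 3.2.** *Fix $\rho\in(0,1)$ and $M\ge2$, assume (A1)–(A4), and let $\tau\to0$.*

1. *For $V\ge1$, every estimator has $E_S|\hat\theta-\theta|\ge c_0/\log(1/\tau)$ in some population satisfying (2) in which $\mu$ is a logistic regression. Here $c_0>0$ depends only on $\rho$.*
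2. *Let the outcome be real valued, let $W$ be absent, and fix $\Lambda\ge4$. Consider the populations in which $\mu=\beta_0+\beta^\top X$ with $\|\beta\|_2\le1$ and $\|\beta\|_\infty\le\tau$, and in which $\operatorname{Cov}(X\mid A=a)$ has absolute row sums at most $\Lambda$. The minimax value of $E_S|\hat\theta-\theta|$ over this class is of exact order $1/\log(1/\tau)$.*

## 4. Discussion

If the measured confounders are representative and none dominates, they determine the bias from the unmeasured ones. This holds for any positive sampling fraction and any dependence among the confounders. Under these assumptions, the averaged confounding functions can be learned instead of elicited.

The results have four limitations.

First, (A4) is a substantive assumption, and Theorem 2.4 excludes a dominant unmeasured confounder. If pulmonary function is such a variable in the study of Hu et al. (2022), its effect still calls for a conventional sensitivity analysis.

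Second, we recover the averages $\bar c(a,b)$, which suffice for average effects. We do not recover the confounding functions pointwise.

Third, Theorems 2.3 and 2.4 are identification results, and the constants in their proofs are of tower type. Theorem 2.2 gives a logarithmic rate when the influences are small, but we have matching bounds only in the linear case.

Fourth, the extrapolation weights are large and amplify sampling error. We have not evaluated the algorithm numerically. Theorem 3.2 shows that rapid convergence requires further structure, and finding realistic structure that gives it is the main open problem.

## Appendix: Proofs of theorems

### Proof of Theorem 2.1

Let $\mathcal L$ be the Hilbert space of functions of a random set $U$, distributed as $U_1$, with values in complex $L^2(\mathbb P_a)$. Regard $\gamma$ and $\mu$ as constant elements of $\mathcal L$. Let $\mathcal Q$ be multiplication by $E[Q_{T_1}\mid U_1=U]$, which is a contraction.

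The chain $(U_i)$ is stationary and reversible. In each coordinate, its transition operator fixes constants and multiplies centered functions by $r$. The operator is therefore $\mathcal T_r=\sum_{i\ge0}r^i\Pi_i$, where $\Pi_i$ is the orthogonal projection onto the ANOVA components of order $i$. In particular, $\|\mathcal T_z\|\le1$ for complex $|z|\le1$.

The $T_i$ are independent given the chain. By the Markov property and induction, $E[e_i\mid U_i]=(\mathcal Q\mathcal T_r)^i\mu$. Hence (1) gives
$$h(z)=\theta-\langle\gamma,(\mathcal Q\mathcal T_z)^m\mu\rangle_{\mathcal L}.$$
This is a polynomial in $z$, and part 1 follows from $\|\gamma\|\le M$ and $\|\mu\|\le1$.

The operator $\mathcal T_0$ is expectation, which gives the formula for $h(0)$. Let $T$ be an $s^3\rho$-sample. The projections $P_T$ increase with $T$, and $p_1\ge s$ with probability $1-s$. Therefore $F\succeq(1-s)E_TP_T$. With $\chi=(I-F)^m\gamma$,
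$$|\langle\chi,E_T\nu_T\rangle|=|E_T\langle P_T\chi,\nu_T\rangle|\le R\Big\{\frac{\langle\chi,F\chi\rangle}{1-s}\Big\}^{1/2}\le\frac{MR}{\sqrt{(1-s)m}},$$
because $0\preceq F\preceq I$ and $\lambda(1-\lambda)^{2m}\le1/m$ on $[0,1]$. Also $|\langle\chi,\mu-E_T\nu_T\rangle|\le M\epsilon$. This proves part 2.

Finally, $u(r)\le s^2\rho\{1+m(1-r)\}\le s^2(2-s)\rho\le s\rho$. ∎

The same proof applies when the indices in a fixed set $B$ are never used, provided that the recoverability bounds hold for that $B$.

### Proof of Theorem 2.2

We first bound the weights. Since $r_l(1-r_ir_l)/|r_l-r_i|\le4k/|l-i|$,
$$\sum_i|\omega_i|\le\sum_i\frac{(4k)^{k-1}}{(i-1)!\,(k-i)!}=\frac{(8k)^{k-1}}{(k-1)!}\le22^k .$$
Put $\Omega=2Mk\,22^k$. As $M\ge1$, we have $|\Xi|\le2M$ and $|H|\le\Omega$.

Running Algorithm 1 on $S\setminus B$ is the same as running it on $S$ and deleting $B$ from every set. Consequently
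$$|H(S)-H(S\setminus\{j\})|\le\Omega\,g_j(S). \tag{3}$$

**Lemma A.1.** *For all $S$, $B$ and $j$, and some $\kappa=\kappa(\rho,s)>0$:*

1. *$\sum_jg_j(S)\le m^2$;*
2. *$g_j(S\setminus B)\le(1-s)^{-|B|}g_j(S)$;*
3. *$E_Sg_j^2\le(E_Sg_j)^{1+\kappa}$.*

*Proof.* Let $\Delta_{ij}=P_{T_i}-P_{T_i\setminus\{j\}}$, which is an orthogonal projection. Let $e_i'$ be the residuals with $j$ deleted. Then
$$e_i'-e_i=Q_{T_i\setminus\{j\}}(e'_{i-1}-e_{i-1})+\Delta_{ij}e_{i-1}=Q_{T_i}(e'_{i-1}-e_{i-1})+\Delta_{ij}e'_{i-1}.$$
The first form gives $\|e_i'-e_i\|\le\sum_{l\le i}\|\Delta_{lj}e_{l-1}\|$. The second gives
$$\Xi-\Xi^{(-j)}=\sum_i\langle\Delta_{ij}\gamma_i,\Delta_{ij}e'_{i-1}\rangle,\qquad \gamma_i=Q_{T_{i+1}}\cdots Q_{T_m}\gamma .$$
Together they imply
$$|\Xi-\Xi^{(-j)}|\le\sum_{i,l}\|\Delta_{ij}\gamma_i\|\,\|\Delta_{lj}e_{l-1}\|. \tag{4}$$

Condition on everything except $(p_i,T_i)$. This fixes $\gamma_i$ and $e_{i-1}$. For a fixed function $f$ and a $p$-sample $T$ of $U_i$,
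$$\frac{d}{dp}E\|P_Tf\|^2=\sum_{j\in U_i}E\big(\|P_{T\cup\{j\}}f\|^2-\|P_{T\setminus\{j\}}f\|^2\big)\ge\sum_jE\|(P_T-P_{T\setminus\{j\}})f\|^2 .$$
Integrating over $p\in[0,1]$ gives $E\sum_j\|\Delta_{ij}f\|^2\le\|f\|^2$. By (4) and Cauchy–Schwarz, $\sum_jE[|\Xi-\Xi^{(-j)}|\mid S]\le m^2M$. This proves part 1.

Since $u(r)\le s\rho$, activation can be done in two stages. First take an $s$-sample $S'$ of $S$, and then activate its elements with probability $u(r)/(s\rho)$. Thus $g_j(S)=E[\Gamma(S')\mid S]$ for a function $\Gamma$ with values in $[0,1]$. Restricting this expectation to the event $S'\cap B=\emptyset$ proves part 2.

For part 3, note that $S'$ is an $s\rho$-sample. Let $\Gamma_i$ be the ANOVA component of $\Gamma$ of order $i$. The squared correlation between the indicators of $j\in S$ and $j\in S'$ is $s(1-\rho)/(1-s\rho)\le s$. Hence $E_Sg_j^2\le\sum_is^iE\Gamma_i^2$.

We use the general hypercontractivity theorem (O'Donnell, 2014, Chapter 10). On a product of finite probability spaces whose atoms all have mass at least $\lambda$, it gives
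$$\sum_it^iE\Gamma_i^2\le\big(E|\Gamma|^{4/3}\big)^{3/2},\qquad t=\sqrt\lambda/3 .$$
Take $\lambda=\min(s\rho,1-s\rho)$, and write $s=t^\vartheta$ with $0<\vartheta<1$. Hölder's inequality gives
$$\sum_is^iE\Gamma_i^2\le(E\Gamma)^{3\vartheta/2}(E\Gamma^2)^{1-\vartheta}\le(E\Gamma)^{1+\vartheta/2}.$$
So part 3 holds with $\kappa=\vartheta/2$. ∎

We now bound the bias. Averaged over $S$, the paths in Algorithm 1 have the law described in Section 2.2. Hence $E_S\hat h_S(r_i)=h(r_i)$.

The Blaschke product $\mathcal B(z)=\prod_i(r_i-z)/(1-r_iz)$ has modulus one on the unit circle, and $\omega_i=-\mathcal B(0)/\{r_i\mathcal B'(r_i)\}$. By the residue theorem,
$$h(0)-\sum_i\omega_ih(r_i)=\frac{\mathcal B(0)}{2\pi\mathrm i}\oint_{|z|=1}\frac{h(z)}{z\,\mathcal B(z)}\,dz .$$
On the circle $|h|\le2M$, and $\mathcal B(0)\le e^{-(1-s)k/(2m)}$. If $\mu$ is $(R,\epsilon,N)$-recoverable at rate $s^3\rho$, it follows that, for every fixed $B$ with $|B|\le N$,
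$$|E_SH(S\setminus B)-\theta|\le M\Big\{\epsilon+\frac R{\sqrt{(1-s)m}}+2e^{-(1-s)k/(2m)}\Big\}. \tag{5}$$

The Efron–Stein inequality, (3) and Lemma A.1 give
$$\operatorname{Var}H(S)\le\Omega^2\sum_jE_Sg_j^2\le\Omega^2m^2\iota^\kappa .$$
Combining this with (5) for $B=\emptyset$ proves the theorem. ∎

### Proof of Theorem 2.3

We need to know that $H$ cannot change much at most steps of a long chain of sets.

**Lemma A.2.** *There are numbers $\zeta_n\to0$, depending only on $m$, such that every chain $S_0\supseteq\dots\supseteq S_n$ satisfies*
$$\frac1n\sum_{l=1}^n|H(S_l)-H(S_{l-1})|\le\Omega\,\zeta_n .$$

*Proof.* Fix $T_1,\dots,T_m$, and let $e_i^l$ be the residuals obtained from the sets $T_i\cap S_l$. By (1), it suffices to show that
$$D_i=\frac1n\sum_l\|e_i^l-e_i^{l-1}\|$$
tends to zero as $n\to\infty$, uniformly over populations and sets. We use induction on $i$, starting from $D_0=0$.

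Cut the chain into blocks of at most $t$ steps. Within a block, let $f$ be the first value of $e_{i-1}^l$. Then
$$\|e_i^l-e_i^{l-1}\|\le\|(P_{T_i\cap S_{l-1}}-P_{T_i\cap S_l})f\|+\|e_{i-1}^l-f\|+\|e_{i-1}^{l-1}-f\|.$$
The vectors in the first term are orthogonal as $l$ varies, and $\|f\|\le1$. Their norms therefore sum to at most $\sqrt t$ over the block. Each of the other two terms is at most the total variation of $l\mapsto e_{i-1}^l$ over the block. Thus
$$D_i\le\lceil n/t\rceil\sqrt t/n+2tD_{i-1}.$$
Let $n\to\infty$ and then $t\to\infty$. ∎

*Choice of constants.* Choose $s$ with $s^3\rho\ge q$. Recoverability at rate $q$ implies recoverability at rate $s^3\rho$, by subsampling $T$ and averaging $\nu_T$. Choose $m$ and $k$ so that the right side of (5) is at most $2M\epsilon$. Choose $\zeta>0$ and $L$ so that $(10\zeta+3\zeta_{3L})\Omega\le M\epsilon$. The ratio $\Omega/M$ depends only on $k$.

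Put $\varrho=1/(1-s)$ and $\delta_1=1$. Given $\delta_l$, successively choose positive numbers $\alpha_l$, $\alpha_l'\le\alpha_l$ and $\delta_{l+1}\le\delta_l$ such that
$$m^2\alpha_l^\kappa\le\zeta\delta_l^2,\qquad \varrho^{2n_l}m^2(\alpha_l')^\kappa\le\zeta^2,\qquad n_l'\varrho^{n_l'}\delta_{l+1}\le\zeta, \tag{6}$$
where $n_l=m^2/\alpha_l$ and $n_l'=m^2/\alpha_l'$. Let $N\ge\max_{l\le L}n_l'$. Define $B_{L+1}$ from $\delta_{L+1}$ in the same way as the other $B_l$.

Introduce the nonrandom sets
$$I_l=\{j:E_Sg_j>\alpha_l\}\ \subseteq\ I_l'=\{j:E_Sg_j>\alpha_l'\}.$$
By Lemma A.1(1), they have at most $n_l$ and $n_l'$ elements. Write $H_l=H(S\setminus I_l)$ and $H_l'=H(S\setminus I_l')$.

*Step 1: the discarded covariates lie in a fixed small set.* By Chebyshev's inequality, Lemma A.1 and (6),
$$P(B_l\not\subseteq I_l)\le\delta_l^{-2}\sum_{j\notin I_l}E_Sg_j^2\le\zeta .$$

*Step 2: concentration.* Apply the Efron–Stein inequality to $H_l$, conditionally on $S\cap I_l'$. By (3), Lemma A.1 and (6),
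$$E\big(H_l-E[H_l\mid S\cap I_l']\big)^2\le\Omega^2\varrho^{2n_l}\sum_{j\notin I_l'}E_Sg_j^2\le\Omega^2\zeta^2 .$$
The variable $H_l'$ is independent of $S\cap I_l'$. Hence $E[H_l\mid S\cap I_l']-EH_l'=E[H_l-H_l'\mid S\cap I_l']$, and so
$$E|H_l-EH_l'|\le\Omega\zeta+E|H_l-H_l'|. \tag{7}$$

*Step 3: comparison with a chain.* Put
$$C_l=B_l\cup(I_l\cap B_{l+1}),\qquad C_l'=B_l\cup(I_l'\cap B_{l+1}).$$
Then $B_l\subseteq C_l\subseteq C_l'\subseteq B_{l+1}$.

On the event $B_l\subseteq I_l$, we have $C_l'\subseteq I_l'$, and every $j\in I_l'\setminus C_l'$ has $g_j(S)\le\delta_{l+1}$. Delete these indices one at a time. By (3), Lemma A.1(2) and (6),
$$|H(S\setminus C_l')-H_l'|\le\Omega\zeta .$$
The same argument gives $|H(S\setminus C_l)-H_l|\le\Omega\zeta$. Off this event both differences are at most $2\Omega$. By Step 1, each has expectation at most $3\Omega\zeta$.

Combining these bounds with (7) gives
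$$E|H(S\setminus B_l)-EH_l'|\le10\Omega\zeta+E|H(S\setminus B_l)-H(S\setminus C_l)|+E|H(S\setminus C_l)-H(S\setminus C_l')|.$$
For each $S$, the complements of $B_1,C_1,C_1',B_2,\dots,B_{L+1}$ in $S$ form a chain with $3L$ steps. By Lemma A.2, the average of the right side over $l\le L$ is at most $(10\zeta+3\zeta_{3L})\Omega\le M\epsilon$.

Finally, $|I_l'|\le N$, so (5) gives $|EH_l'-\theta|\le2M\epsilon$. ∎

### Proof of Theorem 2.4

Take $q=\rho/8$. We show that $\mu$ is $(R,\epsilon/2+N\tau,N)$-recoverable at rate $q$ for every $N$, with $R$ depending only on $(q,d,V,\epsilon)$. Theorem 2.3 then applies with $\tau_0=\epsilon/(2N)$. The construction resembles a deconvolution kernel (Stefanski and Carroll, 1990).

Choose a real Schwartz function $\psi$ on $\mathbb R^d$ whose Fourier transform $\hat\psi$ has compact support and for which $\int\psi=1$. By rescaling, we may assume that $\int|z||\psi(z)|\,dz\le\epsilon/2$. Define
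$$\psi_T(z)=(2\pi)^{-d}\int\hat\psi(t)\,e^{-\mathrm it\cdot z}\prod_{j\in T}\Big(1+\frac{e^{\mathrm it\cdot\phi_j}-1}{q}\Big)\,dt,\qquad \nu_T=\int G(W,z)\,\psi_T(z)\,dz .$$
Then $\nu_T$ is a real function of $(W,X_T)$.

If $T$ is a $q$-sample of the complement of $B$, the product has expectation $\exp(\mathrm it\cdot\sum_{j\notin B}\phi_j)$. Hence $E_T\nu_T$ is the convolution of $G(W,\cdot)$ with $\psi$, evaluated at $\sum_{j\notin B}\phi_j$. The Lipschitz condition gives $\|\mu-E_T\nu_T\|\le\epsilon/2+N\tau$.

It remains to bound $\nu_T$. The entire function
$$\varphi(y)=\{1+(e^{\mathrm iy}-1)/q\}\,e^{-\mathrm iy/q}$$
has exponential type, with $\varphi(0)=1$ and $\varphi'(0)=0$. Therefore $|\varphi(y)|\le e^{C|y|^2}$ on $\mathbb C$, where $C$ depends only on $q$.

The product in the definition of $\psi_T$ equals $e^{\mathrm it\cdot z_T}\prod_{j\in T}\varphi(t\cdot\phi_j)$, where $z_T=q^{-1}\sum_{j\in T}\phi_j$. The second factor has modulus at most $e^{CV|t|^2}$ for all $t\in\mathbb C^d$. By Cauchy's estimates, its derivatives of order at most $d+1$ are uniformly bounded on the support of $\hat\psi$. Integration by parts gives
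$$|\psi_T(z)|\le C'(1+|z-z_T|)^{-d-1},$$
with $C'$ depending only on $(q,d,V,\epsilon)$. Since $0\le G\le1$, this bounds $|\nu_T|$ by a constant $R$ of the required form. ∎

### Proof of Theorem 3.1

In this proof and the next, all groups have equal probability, all groups other than $b$ have covariate law $\mathbb P_a$, and $Y(a')=0$ for $a'\ne a$. A population is then specified by $\mathbb P_a$, $\gamma$ and $\mu$.

Let $B$ be a set for which recoverability fails, and let $T$ be a $\rho$-sample of its complement. The set
$$\{E_T\nu_T:E_T\|\nu_T\|^2\le R^2\}$$
is convex and weakly compact. Its support function is $\chi\mapsto R\sigma(\chi)$, where $\sigma(\chi)^2=E_T\|P_T\chi\|^2$. Its distance from $\mu$ exceeds $\epsilon$, so some $\chi$ of unit norm satisfies
$$\langle\chi,\mu\rangle\ge\epsilon+R\sigma(\chi).$$
In particular, $|E\chi|\le\sigma(\chi)\le1/R$, where $E$ denotes expectation under $\mathbb P_a$.

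Let $\chi_\pm$ be the positive and negative parts of $\chi$, and put $\gamma_\pm=1+(\chi_\pm-E\chi_\pm)/2$. These are densities bounded below by $1/2$, and they satisfy (A2) with $M=2$. Their difference is $(\chi-E\chi)/2$.

The two values of $\theta$ thus differ by $\{\langle\chi,\mu\rangle-E\chi\,E\mu\}/2\ge\epsilon/2$. The observed laws differ only in group $b$, and their total variation distance is at most $\|P_S\chi\|/4$. Given $S\cap B=\emptyset$, this has mean at most $\sigma(\chi)/4\le1/(4R)$. ∎

### Proof of Theorem 3.2

*Lower bounds.* Let $n=\lceil\tau^{-2}\rceil$, and let $\ell$ be the least integer with $n\rho^{\ell-1}\le1/2$. Then $\ell$ is of order $\log(1/\tau)$.

Split $\mathbb R^D$, with $D=3\ell n$, into $n$ blocks of $3\ell$ coordinates. Under $\mathbb P_a$, let $Z$ be uniform on the sphere of radius $\sqrt D$. Within each block, define $3\ell-1$ covariates
$$X_j=\sigma_j(Z_{j+1}-Z_j),\qquad \sigma_j\in\{-1,1\}.$$

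Let $u\in\mathbb R^D$ equal $2,-1,-1$ on the successive thirds of every block. Let $v$ equal $1,1,-2$ on these thirds, multiplied by $\xi/(4\ell\sqrt D)$, where $\xi\in\{-1,1\}$. Both vectors sum to zero on each block, so $u^\top Z$ and $v^\top Z$ are linear functions of $X$. We have
$$|v|^2=\frac1{8\ell^2},\qquad \frac{u^\top v}{|u|\,|v|}=\frac\xi2,\qquad v^\top Z=\beta^\top X\ \text{ with }\ |\beta_j|\le\frac1{2\sqrt D}.$$

Set $\gamma=1+\frac12\operatorname{sign}(u^\top Z)$ and $\mu=G(v^\top Z)$. In part 1, $G$ is the logistic function and $Y(a)$ is Bernoulli. In part 2, $G$ is the identity and $Y(a)=\mu$.

Since $\sum_jX_j^2\le4D$ and $EX_j^2=2$, condition (2) holds in part 1 with $V=1$. The covariance matrix of $X$ has absolute row sums at most 4, so the conditions of part 2 hold as well.

In either case, expanding $G$ at zero gives
$$\theta=G(0)+\tfrac14G'(0)\,\xi\,|v|\,E|Z_1|+O(|v|^3).$$
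Here $EZ_1^4\le3$ and $E|Z_1|\ge3^{-1/2}$. Changing $\xi$ therefore changes $\theta$ by at least a constant multiple of $1/\ell$.

Write $X_j=x_j^\top Z$. By rotation invariance, the observed law depends only on two Gram matrices: that of $v$ with $(x_j)_{j\in S}$, and that of $u$ with $(x_j)_{j\in S}$. It does not involve $u^\top v$. Within a block, the only nonzero inner products between distinct vectors in these matrices are $x_j^\top x_{j+1}$, $u^\top x_\ell$ and $v^\top x_{2\ell}$. Different blocks are orthogonal.

With probability at least $1-n\rho^{\ell-1}\ge1/2$, every block has an unmeasured index strictly between $\ell$ and $2\ell$. On this event, reverse $\xi$ and, in each block, reverse every $\sigma_j$ to the right of the first such index. This involution preserves both Gram matrices, and hence the observed law, while changing $\theta$. Averaging over uniform $(\xi,\sigma)$ shows that every estimator has worst-case risk at least a constant multiple of $1/\ell$.

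*Upper bound in part 2.* We combine polynomial approximation of a matrix inverse with unbiased estimation of its terms, as Kong and Valiant (2018) do in a different sampling problem. Put
$$\Sigma=\operatorname{Cov}(X\mid A=a),\qquad \bar x=E[X\mid A=b]-E[X\mid A=a],\qquad \eta=\operatorname{Cov}(X,Y\mid A=a)=\Sigma\beta .$$
Then $\theta=E[Y\mid A=a]+\bar x^\top\beta$. By (A2), $|\bar x^\top y|\le M|\Sigma^{1/2}y|$ for every vector $y$. In particular, $|\bar x|\le M\sqrt\Lambda$.

Define a polynomial $p$ of degree $m-1$ by
$$1-\lambda p(\lambda)=\frac{(-1)^m\,\mathsf T_{2m+1}(\sqrt{\lambda/\Lambda})}{(2m+1)\sqrt{\lambda/\Lambda}},$$
where $\mathsf T_{2m+1}$ is the Chebyshev polynomial. Its coefficients are at most $C^m$ in absolute value, and $\sqrt\lambda\,|1-\lambda p(\lambda)|\le\sqrt\Lambda/(2m+1)$ on $[0,\Lambda]$. Hence
$$|\bar x^\top\beta-\bar x^\top p(\Sigma)\eta|\le\frac{M\sqrt\Lambda}{2m+1}.$$

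For $i<m$, expand $\bar x^\top\Sigma^i\eta$ as a sum of terms $\bar x_{j_0}\Sigma_{j_0j_1}\cdots\Sigma_{j_{i-1}j_i}\eta_{j_i}$. A term is observed if all its indices are in $S$. Weighting each observed term by the inverse of its probability of being observed gives an unbiased estimator.

Two of these random weights are independent unless their terms share an index, and their covariance is at most $\rho^{-m}$. Use absolute values entrywise, and note that $\|\eta\|_\infty\le\Lambda\tau$. The variance is then at most
$$\rho^{-m}\sum_j\Big\{\sum_{l=0}^i\big(|\Sigma|^l|\bar x|\big)_j\big(|\Sigma|^{i-l}|\eta|\big)_j\Big\}^2\le\rho^{-m}m^2\Lambda^{2m+1}M^2\tau^2 .$$

The resulting estimator of $\theta$ has risk at most $M\sqrt\Lambda/(2m+1)+MC^m\tau$, where $C$ now depends only on $\rho$ and $\Lambda$. Taking $m$ to be a small multiple of $\log(1/\tau)$ completes the proof. ∎
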